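\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CJ}{\mathsf{CJ}\beta\mathsf{E}}

\title{\large\bf JOINT MOMENTS OF THE CIRCULAR JACOBI $\beta$-ENSEMBLE CHARACTERISTIC POLYNOMIAL: CONVERGENCE IN THE FULL RANGE OF EXPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis, Gunes and Soor proved that the rescaled joint moments of the Circular Jacobi $\beta$-Ensemble characteristic polynomial and its derivative converge for a range of exponents, and they expected convergence whenever the moments exist. We prove this for every $\beta>0$. The range of existence, which we determine exactly, includes negative exponents and parameters for which the Hua-Pickrell measures are infinite. For $\beta\ge1$ we also prove convergence in the full range for joint moments of any number of derivatives of any order. Finally, we show that the random variable which describes the limit has an analytic density, as a strong form of another expectation of the same authors, and we compute its integer moments for complex parameters.
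\end{abstract}

\section{Introduction}

Given a unitary matrix with eigenvalues $e^{\ii\theta_1},\dots,e^{\ii\theta_N}$, where $\theta_j\in(-\pi,\pi]$, set
\[
\Psi_\bth(u)=\prod_{j=1}^N2\sin\Big(\frac{\theta_j-u}{2}\Big).
\]
For real $u$ this is real, and its modulus is that of the characteristic polynomial at $e^{\ii u}$. In order to predict the joint moments of Hardy's function, Hughes \cite{Hughes} studied the Haar average of $|\Psi_\bth(0)|^{2s-2h}|\Psi_\bth'(0)|^{2h}$ as $N\to\infty$. We consider this problem for a two-parameter deformation of the eigenvalue law.

Throughout, $\beta>0$, $\gamma=\beta/2$ and $\Delta$ is the Vandermonde determinant. For $\tau\in\mathbb C$ let
\[
w_\tau(\theta)=(1-e^{-\ii\theta})^\tau(1-e^{\ii\theta})^{\bar\tau}=|1-e^{\ii\theta}|^{2\Re\tau}e^{(\theta-\pi\sgn\theta)\Im\tau}.
\]
For $\Re\delta>-\frac12$, the Circular Jacobi $\beta$-Ensemble $\CJ_{N,\delta}$ is the probability measure
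\[
\frac{1}{Z_NM_N(\delta)}|\Delta(e^{\ii\bth})|^\beta\prod_{j=1}^Nw_\delta(\theta_j)\,d\bth,
\]
where, by the Morris integral \cite{ForresterBook},
\[
Z_N=(2\pi)^N\frac{\Gamma(1+\gamma N)}{\Gamma(1+\gamma)^N},\qquad
M_N(\delta)=\prod_{j=0}^{N-1}\frac{\Gamma(1+\gamma j)\Gamma(1+2\Re\delta+\gamma j)}{|\Gamma(1+\delta+\gamma j)|^2}.
\]
Haar measure corresponds to $\beta=2$, $\delta=0$. The logarithm of the $j$-th factor of $M_N(\delta)$ is $|\delta|^2/(\gamma j)+O(j^{-2})$, so
\begin{equation}\label{Mlimit}
\mathsf M_\beta(\delta)=\lim_{N\to\infty}N^{-|\delta|^2/\gamma}M_N(\delta)\in(0,\infty).
\end{equation}
Writing $\mathbf E_{N,\delta}$ for expectation under $\CJ_{N,\delta}$, the joint moments are
\[
F_{N,\beta,\delta}(s,h)=\mathbf E_{N,\delta}\Big[|\Psi_\bth(0)|^{2s-2h}|\Psi'_\bth(0)|^{2h}\Big],\qquad s\in\R,\ h\in\mathbb C.
\]

Put $\tau=s+\delta$. For Haar measure, Assiotis, Keating and Warren \cite{AKW} proved that the rescaled moments converge when $0\le h<s+\frac12$. For general $\beta$ and $\delta=0$, Forrester \cite{Forrester} computed the limit when $s$ is a non-negative integer, or when $h$ is one. The main theorem of Assiotis, Gunes and Soor \cite{AGS} gives convergence for all $\beta>0$ under the conditions
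\[
\Re\delta>-\tfrac13,\qquad s>-\tfrac13,\qquad \Re\tau>0,\qquad 0\le h<\Re\tau+\tfrac12 .
\]
They expected it to hold whenever the moments exist. For $\beta=2$, Bothner and Wei \cite{BW} recently reached $\Re\delta>-\frac12$ and $0<\Re h<\Re\tau+\frac12$. They also noticed that a term is missing from the power of $N$ in \cite{AGS}; it is included below. Higher derivatives with positive exponents were treated for $\beta=2$ in \cite{AGKW,BW}. The method of \cite{AGKW} also applies to $\beta=1,4$, and the case of general $\beta$ is raised there as a question.

Our limits are expressed through
\[
\xi_N(z)=\frac{\Psi_\bth(z/N)}{\Psi_\bth(0)}.
\]
Li and Valk\'o \cite{LV} proved that under $\CJ_{N,\tau}$, for $\Re\tau>-\frac12$, this converges in law, locally uniformly in $z\in\mathbb C$, to a random entire function $\xi^{(\tau)}$, the Hua-Pickrell stochastic zeta function. The random variable $\mathsf X_\beta(\tau)$ of \cite{AGS} has the law of $2(\xi^{(\tau)})'(0)$. Our main result is the following.

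\begin{thm}\label{Main}
Let $\beta>0$, $\Re\delta>-\frac12$, $s\in\R$, $h\in\mathbb C$ and $\tau=s+\delta$. The integral $F_{N,\beta,\delta}(s,h)$ converges absolutely for every $N$ if
\begin{equation}\label{range}
-\frac12<\Re h<\min_{k\in\mathbb N}\Big\{k\Big(\Re\tau+\frac12\Big)+\frac\beta4k(k-1)\Big\},
\end{equation}
and otherwise it fails to do so for all large $N$. Whenever \eqref{range} holds, the limit
\[
F_{\beta,\delta}(s,h)=\lim_{N\to\infty}\frac{F_{N,\beta,\delta}(s,h)}{N^{2(s^2+2s\Re\delta)/\beta+2h}}
\]
exists and is finite, and it is strictly positive for real $h$. It is given by \eqref{general} below with $\mathbf a=(2s-2h,2h)$. If $\Re\tau>-\frac12$, then
\[
F_{\beta,\delta}(s,h)=\frac{\mathsf M_\beta(\tau)}{\mathsf M_\beta(\delta)}\,2^{-2h}\,\E\big[|\mathsf X_\beta(\tau)|^{2h}\big].
\]
\end{thm}

If $\beta\ge1$ or $\Re\tau\ge-\frac12$, then \eqref{range} is equivalent to $-\frac12<\Re h<\Re\tau+\frac12$, the range of existence quoted in \cite{AGS}. For $\beta<1$ the true range is smaller. For instance, the moment with $\beta=\frac12$, $\delta=0$, $s=-0.9$, $h=-0.45$ is infinite for all $N\ge2$.

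The convergence statement is a special case of a result on derivatives of any order. For $m\ge1$ and $\mathbf a=(a_0,\dots,a_m)\in\mathbb C^{m+1}$ let
\[
F_{N,\beta,\delta}(\mathbf a)=\mathbf E_{N,\delta}\Big[\prod_{k=0}^m|\Psi_\bth^{(k)}(0)|^{a_k}\Big].
\]
We write $b^\pm=\max(\pm b,0)$.

\begin{defn}
A vector $\mathbf b=(b_0,\dots,b_m)\in\R^{m+1}$ is admissible if one of the following holds.
\begin{enumerate}
\item[(A)] $\beta\ge1$ and $b_k>-1$ for all $k$.
\item[(B)] $\beta<1$ and $\sum_{k=0}^m(b_k^--\beta)^+<1-\beta$.
\item[(C)] $b_2,\dots,b_m\ge0$ and $-1<b_1<\min_{k\in\mathbb N}\{k(b_0+b_1+1)+\gamma k(k-1)\}$.
\end{enumerate}
\end{defn}

Conditions (A) and (B) are open, and (C) is open in $(b_0,b_1)$.

\begin{thm}\label{Higher}
Let $\beta>0$ and $\Re\delta>-\frac12$. Suppose that $s=\frac12\sum_ka_k$ is real, put $\tau=s+\delta$, and suppose that
\[
\mathbf b=(\Re a_0+2\Re\delta,\ \Re a_1,\dots,\Re a_m)
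\]
is admissible. Then $F_{N,\beta,\delta}(\mathbf a)$ converges absolutely for large $N$, and
\[
F_{\beta,\delta}(\mathbf a)=\lim_{N\to\infty}N^{-2(s^2+2s\Re\delta)/\beta-\sum_kka_k}F_{N,\beta,\delta}(\mathbf a)
\]
exists, is finite, and is strictly positive for real $\mathbf a$. For every sufficiently large integer $K$,
\begin{multline}\label{general}
F_{\beta,\delta}(\mathbf a)=\frac{\mathsf M_\beta(\tau+\gamma K)}{\mathsf M_\beta(\delta)\,K!}\Big(\frac{\Gamma(1+\gamma)}{2\pi\gamma^\gamma}\Big)^K\\
\times\E\int_{(-\ell,\ell)^K}\prod_{k=1}^m|\zeta_\by^{(k)}(0)|^{a_k}\,|\Delta(\by)|^\beta\prod_{i=1}^K|y_i|^{2\Re\tau}e^{-\pi\Im\tau\sgn y_i}|\xi(y_i)|^\beta\,d\by,
\end{multline}
where $\xi=\xi^{(\tau+\gamma K)}$, $\ell$ is the smallest modulus of a zero of $\xi$, and $\zeta_\by(z)=\xi(z)\prod_i(1-z/y_i)$. If $\Re\tau>-\frac12$, then
\begin{equation}\label{simple}
F_{\beta,\delta}(\mathbf a)=\frac{\mathsf M_\beta(\tau)}{\mathsf M_\beta(\delta)}\,\E\Big[\prod_{k=1}^m\big|(\xi^{(\tau)})^{(k)}(0)\big|^{a_k}\Big].
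\end{equation}
Conversely, if $b_k\le-1$ for some $k$, then $F_{N,\beta,\delta}(\mathbf a)$ is not absolutely convergent for any $N\ge m$. In particular the range is optimal for $\beta\ge1$.
\end{thm}

Our last result concerns the law of $\mathsf X_\beta(\tau)$. For $\nu>-1$, let $y_1,\dots,y_N>0$ follow the Laguerre $\beta$-ensemble, with density proportional to $|\Delta(\by)|^\beta\prod_jy_j^\nu e^{-y_j}$. For $t\ge0$ the product $\prod_j(1+2t/(Ny_j))$ converges in law to a random variable $\mathsf E_\nu(t)\ge1$; see Section \ref{SecExplicit}. For a box $\Box$ of a partition $\kappa$, we denote its arm, leg, co-arm and co-leg lengths by $\mathsf a,\mathsf l,\mathsf a',\mathsf l'$. Also $(x)_k=x(x+1)\cdots(x+k-1)$.

\begin{thm}\label{Law}
Let $\beta>0$, $\Re\tau>-\frac12$ and $\nu=2\Re\tau$. For $t\ge0$,
\begin{equation}\label{charfn}
\E\big[e^{\ii t\mathsf X_\beta(\tau)}\big]=e^{-t}\,\E\big[\mathsf E_\nu(t)^\tau\big],\qquad
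\big|\E\big[e^{\ii t\mathsf X_\beta(\tau)}\big]\big|\le e^{-t+C\sqrt t},
\end{equation}
with $C=C(\beta,\tau)$. Consequently $\mathsf X_\beta(\tau)$ has a density, which extends holomorphically to the strip $|\Im x|<1$. For every integer $0\le p<\nu+1$,
\begin{equation}\label{moments}
\E\big[\mathsf X_\beta(\tau)^p\big]=\ii^p\sum_{|\kappa|\le p}(-p)_{|\kappa|}\,\beta^{|\kappa|}\prod_{\Box\in\kappa}\frac{\tau+\gamma\mathsf a'-\mathsf l'}{(\nu+\gamma\mathsf a'-\mathsf l')(\gamma\mathsf a+\mathsf l+\gamma)(\gamma\mathsf a+\mathsf l+1)}.
\end{equation}
\end{thm}

\begin{rmk}
The existence of a density was expected in \cite[Remark 1.6]{AGS}. Explicit densities for integer $\tau$ are given in \cite{ABGS,Forrester}. For real $\tau$ and even $p$, formula \eqref{moments} is that of \cite{AGS,Forrester}. For $\beta=p=2$ it agrees with the second moment found in \cite{BW}.
\end{rmk}

\begin{rmk}
When $\Re\tau\le-\frac12$, the weight $w_\tau$ is not integrable and $\mathsf X_\beta(\tau)$ is not defined. For Haar measure this regime is brought up in \cite[Remark 2.9]{AKW}. We know of no earlier convergence result there, nor of one involving negative powers of derivatives of order at least two, even for Haar measure.
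\end{rmk}

\begin{rmk}
For $\beta<1$, Theorem \ref{Higher} is optimal when $m=1$, and also when $b_1,\dots,b_m\ge0$. For the remaining exponents with $\beta<1$ and $m\ge2$ our conditions are only shown to be sufficient, and we do not determine the exact range.
\end{rmk}

We now describe the proof. We single out the $K$ eigenangles closest to the origin, with $K$ large but fixed. The other eigenangles then form a Circular Jacobi ensemble with parameter $\tau+\gamma K$. This shift also underlies the formula of Assiotis and Najnudel \cite{AN26} for the $\mathsf{Sine}_\beta$ correlation functions. The new parameter has positive real part even when $\tau$ does not, so a backward martingale argument in the spirit of \cite{AGS,AGKW} applies. All singularities are confined to a $K$-dimensional integral, which we bound by a power of a single random variable attached to the other eigenangles. The main estimate, Proposition \ref{Qprop}, says that this variable has moments of all orders, although $\xi_N(z)$ at a fixed point need not. It exploits the fact that $\xi_N$ is only needed on a disc where it has no zeros.

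\section{Preliminaries}

Constants $C,q$ may change from line to line and depend only on the fixed parameters. We write $\langle x\rangle=(1+x^2)^{1/2}$, and $e_k$ is the $k$-th elementary symmetric polynomial.

Under the substitution $x_j=-\cot(\theta_j/2)$, the measure $|\Delta(e^{\ii\bth})|^\beta\prod_jw_\tau(\theta_j)d\bth$ becomes a constant multiple of
\begin{equation}\label{HP}
|\Delta(\bx)|^\beta\prod_{j=1}^N(1+\ii x_j)^{-\tau-\gamma(N-1)-1}(1-\ii x_j)^{-\bar\tau-\gamma(N-1)-1}\,d\bx ,
\end{equation}
and
\begin{equation}\label{xiprod}
\xi_N(z)=\prod_{j=1}^N\Big(\cos\frac z{2N}+x_j\sin\frac z{2N}\Big).
\end{equation}
For $\Re\tau>-\frac12$, the normalisation of \eqref{HP} is the Hua-Pickrell measure with parameter $\tau$. The inverse Laguerre measure with parameter $\nu>-1$ is the law of $x_j=2/y_j$, with $\by$ as in the introduction.

A \emph{consistent array} is a sequence of random vectors $\bx^{(n)}=(x_1^{(n)}\ge\dots\ge x_n^{(n)})$, $n\ge1$, with the following property. Given all the rows of index greater than $n$, the row $\bx^{(n)}$ is distributed as the set of roots of
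\[
\sum_{j=1}^{n+1}d_j\prod_{i\ne j}\big(z-x_i^{(n+1)}\big),
\]
where $(d_j)$ is Dirichlet distributed with all parameters $\gamma$; see \cite{AN21}. In particular, consecutive rows interlace. By an integral of Neretin \cite{Neretin}, the Hua-Pickrell measures with fixed $\tau$ are the laws of the rows of a consistent array, and so are the inverse Laguerre measures with fixed $\nu$; see \cite[Lemmas 3.10 and 5.4]{AGS}.

\begin{lem}\label{martingale}
Consider a consistent array, and let $k,p\ge1$ be such that $A=\|x_1^{(k)}\cdots x_k^{(k)}\|_{L^p}<\infty$. Then the variables $\mathsf m_k^{(n)}=\binom nk^{-1}e_k(\bx^{(n)})$, $n\ge k$, satisfy $\|\mathsf m_k^{(n)}\|_{L^p}\le A$ and converge in $L^p$ as $n\to\infty$.
\end{lem}

\begin{proof}
Each $d_j$ has mean $1/(n+1)$. Hence the conditional mean of $\prod_i(z-x_i^{(n)})$, given the later rows, is $\frac1{n+1}\frac d{dz}\prod_i(z-x_i^{(n+1)})$. Comparing coefficients shows that $(\mathsf m_k^{(n)})_{n\ge k}$ is a backward martingale. Both claims follow.
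\end{proof}

\begin{lem}\label{xilemma}
Let $\Re\sigma>0$, and construct the functions $\xi_n$ by \eqref{xiprod} from the Hua-Pickrell array with parameter $\sigma$. Then
\[
\E\sup_{|z|\le R}|\xi_n(z)|\le e^{CR}\qquad\text{for all }n\ge1,\ R\ge0,
\]
and $\xi_n$ converges locally uniformly, in probability, to a copy of $\xi^{(\sigma)}$.
\end{lem}

\begin{proof}
Since $|x_j|\le2/|1-e^{\ii\theta_j}|$, we get from \eqref{Mlimit} that
\[
\E\big|x_1^{(k)}\cdots x_k^{(k)}\big|\le2^k\frac{M_k(\sigma-\frac12)}{M_k(\sigma)}\le C^k.
\]
Lemma \ref{martingale} therefore gives $\E|\mathsf m_k^{(n)}|\le C^k$ and $\mathsf m_k^{(n)}\to\mathsf m_k$ in $L^1$. With $\mathsf m_0^{(n)}=1$,
\[
\xi_n(z)=\sum_{k=0}^n\mathsf m_k^{(n)}\binom nk\cos^{n-k}\Big(\frac z{2n}\Big)\sin^k\Big(\frac z{2n}\Big).
\]
On $|z|\le R$ the $k$-th term is at most $|\mathsf m_k^{(n)}|e^{R/2}(R/2)^k/k!$ in modulus. This proves the bound. By dominated convergence in $k$, it also shows that $\E\sup_{|z|\le R}|\xi_n(z)-\sum_k\mathsf m_k(z/2)^k/k!|\to0$.
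\end{proof}

Finally, we recall the description of $\CJ_{n,\sigma}$ by Pr\"ufer phases \cite{KN,KS,BNR}, for $\Re\sigma>0$. There are independent random variables $\eta_0,\dots,\eta_{n-1}$ such that $|\eta_{n-1}|=1$ and, for $k<n-1$, the density of $\eta_k$ on the unit disc is proportional to
\[
(1-|\eta|^2)^{\gamma(n-k-1)-1}W(\eta),\qquad W(\eta)=|(1-\eta)^\sigma|^2 .
\]
Define $\psi_0(\phi)=\phi$ and
\begin{equation}\label{prufer}
\psi_{k+1}(\phi)=\psi_k(\phi)+\phi+D_k,\qquad D_k=2\arg(1-\eta_k)-2\arg\big(1-\eta_ke^{\ii\psi_k(\phi)}\big).
\end{equation}
Then the solutions $\phi\in(-\pi,\pi]$ of $\eta_{n-1}e^{\ii\psi_{n-1}(\phi)}=1$ are distributed according to $\CJ_{n,\sigma}$.

\section{Proof of the convergence statements}

\subsection{The characteristic polynomial on its zero-free disc}

In this subsection $\Re\sigma>0$ is fixed, and $\bth\sim\CJ_{n,\sigma}$ is realised through the Hua-Pickrell array. Put
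\[
\ell_n=n\min_j|\theta_j|,\qquad r_n=\tan\frac{\ell_n}{2n},\qquad S_n=\sup_{|z|\le\ell_n}|\xi_n(z)|,\qquad Q_n=(1+\ell_n)(1+r_n)S_n .
\]
Thus $\ell_n$ is the smallest modulus of a zero of $\xi_n$, and $S_n\ge1$.

\begin{prop}\label{Qprop}
For every $q>0$ we have $\limsup_{n\to\infty}\E[Q_n^q]<\infty$.
\end{prop}

The proof uses one probabilistic and one deterministic lemma.

\begin{lem}\label{gap}
For every $\lambda>0$ there is $C_\lambda$ such that $\mathbb P(\ell_n>R)\le C_\lambda e^{-\lambda R/2}$ for all $n\ge2$ and $R\ge0$.
\end{lem}

\begin{proof}
We may assume $R<\pi n$. Let $\phi=R/n$ and $n'=\lfloor n/2\rfloor$. If $\ell_n>R$, there is no eigenangle in $[0,\phi]$. As $\psi_{n-1}$ is continuous and vanishes at $0$, this forces $\psi_{n-1}(\phi)<2\pi$. For $|\eta|<1$, the map
\[
\psi\mapsto\psi+2\arg(1-\eta)-2\arg(1-\eta e^{\ii\psi})
\]
is increasing and fixes $2\pi$. So $\psi_k(\phi)\ge2\pi$ implies $\psi_{k+1}(\phi)\ge2\pi$. Hence $\psi_{n'}(\phi)<2\pi$, and by \eqref{prufer},
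\begin{equation}\label{drift}
\sum_{k<n'}D_k<2\pi-\frac R2 .
\end{equation}

Fix $k<n'$ and condition on $\eta_0,\dots,\eta_{k-1}$. Let $\E_0$ denote integration of $\eta_k$ against the rotation-invariant law obtained by omitting $W$ from its density. The functions $\arg(1-\eta)$ and $\log W(\eta)$ are harmonic and vanish at $0$. Thus $\E_0D_k=0$, and $\E_0W\ge1$ by Jensen's inequality. Moreover $|D_k|\le C|\eta_k|$ and $|W(\eta_k)-1|\le C|\eta_k|$, so
\[
W(\eta_k)(e^{-\lambda D_k}-1)=-\lambda D_k+O_\lambda(|\eta_k|^2).
\]
Since $\E_0|\eta_k|^2=(1+\gamma(n-k-1))^{-1}\le C/n$, we obtain
\[
\E\big[e^{-\lambda D_k}\,\big|\,\eta_0,\dots,\eta_{k-1}\big]=1+\frac{\E_0[W(\eta_k)(e^{-\lambda D_k}-1)]}{\E_0W}\le1+\frac{C_\lambda}n .
\]
Therefore $\E\exp(-\lambda\sum_{k<n'}D_k)\le e^{C_\lambda}$, and Markov's inequality bounds the probability of \eqref{drift} as required.
\end{proof}

\begin{lem}\label{zerofree}
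For every $\varepsilon>0$ there is $\rho>1$ with the following property. If $f$ is entire, $f(0)=1$ and $f$ has no zeros in the open unit disc, then
\[
\sup_{|z|\le1}|f(z)|\le\Big(\sup_{|z|\le\rho}|f(z)|\Big)^\varepsilon .
\]
\end{lem}

\begin{proof}
Let $\rho\ge4$ and $M=\sup_{|z|\le\rho}|f|$. By the Poisson-Jensen formula, in the disc $|z|<\rho$,
\[
\log M-\log|f(z)|=v(z)+\sum_ag(z,a),\qquad g(z,a)=\log\frac{|\rho^2-\bar az|}{\rho|z-a|},
\]
where $v\ge0$ is harmonic and $a$ runs over the zeros of $f$ in that disc. Let $|z|<1$.

The function $v$, and each $g(\cdot,a)$ with $|a|\ge\sqrt\rho$, is non-negative and harmonic in the disc of radius $\sqrt\rho$. By Harnack's inequality, its value at $z$ is at least $\frac{\sqrt\rho-1}{\sqrt\rho+1}$ times its value at $0$.

If $1\le|a|<\sqrt\rho$, then $|z-a|\le2|a|$, $|\rho^2-\bar az|\ge\rho^2/2$ and $g(0,a)=\log(\rho/|a|)\ge\frac12\log\rho$. Hence
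\[
g(z,a)\ge g(0,a)-\log4\ge\Big(1-\frac{\log16}{\log\rho}\Big)g(0,a).
\]
For $\rho$ large, summing these bounds gives $\log M-\log|f(z)|\ge(1-\varepsilon)\log M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Qprop}]
Apply Lemma \ref{zerofree} to $f(z)=\xi_n(\ell_nz)$ with $\varepsilon=1/(2q)$. This gives $S_n^{2q}\le\sup_{|z|\le\rho\ell_n}|\xi_n(z)|$. Split according to the events $\{R-1<\ell_n\le R\}$, $R\in\mathbb N$. The Cauchy-Schwarz inequality and Lemma \ref{xilemma} yield
\[
\E\big[(1+\ell_n)^qS_n^q\big]\le\sum_{R\ge1}(1+R)^qe^{C\rho R/2}\,\mathbb P(\ell_n>R-1)^{1/2}.
\]
This is bounded in $n$, by Lemma \ref{gap} with $\lambda$ large.

Next, $r_n=1/\max_j|x_j^{(n)}|$ is non-increasing in $n$, by interlacing. The density of $\bx^{(n_0)}$ is bounded near the origin, so $\E[r_{n_0}^q]<\infty$ for $n_0>q$. Thus $\sup_{n\ge n_0}\E[r_n^q]<\infty$. Since $q$ is arbitrary, one more application of Cauchy-Schwarz finishes the proof.
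\end{proof}

\subsection{Two finite-dimensional integrals}

\begin{lem}\label{trace}
Let $K\ge1$, $p\in\R$ and $p_k=k(p+1)+\gamma k(k-1)$. If $-1<b<p_k$ for $1\le k\le K$, then for all $c\in\R$,
\[
\int_{|x_1|\ge\dots\ge|x_K|}|c+x_1+\dots+x_K|^b\prod_{j=1}^K\langle x_j\rangle^{-p-2-\beta(j-1)}d\bx\le C(1+|c|)^{b^+}.
\]
\end{lem}

\begin{proof}
Set $x_{K+1}=0$ and fix $x_2,\dots,x_K$. Consider the shells $R\le\langle x_1\rangle<2R$ with $R=2^i\langle x_2\rangle$, $i\ge0$. On each shell,
\[
\int|c+x_1+\dots+x_K|^b\,dx_1\le C(1+|c|)^{b^+}R^{b+1}.
\]
For $b\ge0$ this holds because all $|x_j|\le2R$. For $-1<b<0$ it holds because the shell has measure at most $4R$. Summing over $i$ and using $b<p_1$, the integral over $x_1$ contributes at most $C(1+|c|)^{b^+}\langle x_2\rangle^{b-p_1}$.

Now $p_j=p_{j-1}+p+1+\beta(j-1)$. So for $j=2,\dots,K$ in turn, the integral over $x_j$ is
\[
\int_{|x_j|\ge|x_{j+1}|}\langle x_j\rangle^{b-p_j-1}dx_j\le C\langle x_{j+1}\rangle^{b-p_j}.\qedhere
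\]
\end{proof}

For $\bt\in\R^K$ define $c_l(\bt)$ by $\prod_{i=1}^K(z-t_i)=\sum_lc_l(\bt)z^l$. Given a real lower triangular matrix $B=(B_{kl})_{0\le k,l\le m}$ with unit diagonal, put
\[
f_k(\bt)=\sum_{l\le k}B_{kl}c_l(\bt),\qquad \|B\|=\max_{k,l}|B_{kl}|\ge1 .
\]

\begin{lem}\label{finite}
Let $K>m$ and let $\mathbf b$ be admissible. There are $C,q$ such that, for every such $B$,
\[
\int_{[-1,1]^K}\prod_{k=0}^m|f_k(\bt)|^{b_k}\,|\Delta(\bt)|^\beta\,d\bt\le C\|B\|^q .
\]
\end{lem}

\begin{proof}
On the cube $|f_k|\le C\|B\|$. We may therefore discard the factors with $b_k\ge0$ in cases (A) and (B), and those with $k\ge2$ in case (C).

\emph{Case (A).} On each Weyl chamber, the map $\bt\mapsto(c_0,\dots,c_{K-1})$ is injective with Jacobian $\pm\Delta(\bt)$, and it sends the cube into $[-2^K,2^K]^K$. Since $\beta\ge1$, the factor $|\Delta|^{\beta-1}$ is bounded. Integrate over $c_m,c_{m-1},\dots,c_0$ in this order. Each step involves $\int_{|c|\le2^K}|c+c'|^{-b_k^-}dc$, which is bounded uniformly in $c'$. So the integral is at most $C$.

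\emph{Case (B).} For $0\le p<1$ we have $\int_{-1}^1|u+tv|^{-p}dt\le C\max(|u|,|v|)^{-p}$. By induction on $K$, it follows that $\int_{[-1,1]^K}|f|^{-p}\le C^K$ for every polynomial $f$ which is affine in each variable and has a coefficient of modulus at least $1$. This applies to $f_k$, in which the coefficient of $t_1\cdots t_{K-k}$ is $\pm1$. H\"older's inequality then gives
\begin{equation}\label{leb}
\int_{[-1,1]^K}\prod_k|f_k|^{-v_k}d\bt\le C\qquad\text{if }v_k\ge0\text{ and }\sum_kv_k<1 .
\end{equation}
Choose $0<\beta'<\beta$ with $\sum_k(b_k^--\beta')^+<1-\beta$, and set
\[
u_k=\frac{\min(b_k^-,\beta')}{\beta}<1,\qquad v_k=\frac{(b_k^--\beta')^+}{1-\beta}.
\]
Then $b_k^-=\beta u_k+(1-\beta)v_k$. By H\"older's inequality, our integral is at most
\[
\Big(\int\prod_k|f_k|^{-u_k}|\Delta|\,d\bt\Big)^\beta\Big(\int\prod_k|f_k|^{-v_k}d\bt\Big)^{1-\beta}.
\]
The first factor is bounded by case (A) with $\beta=1$, and the second by \eqref{leb}.

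\emph{Case (C).} Put $x_i=-1/t_i$, so that $|x_i|\ge1$. Then $|f_0|=\prod_i|t_i|$ and $f_1=f_0\cdot(B_{10}+\sum_ix_i)$. By symmetry we may assume $|t_1|\le\dots\le|t_K|$, and then $|\Delta(\bt)|\le C\prod_j|t_j|^{j-1}$. As $|dt_j|=x_j^{-2}|dx_j|$, the claim follows from Lemma \ref{trace} with $p=b_0+b_1$, $b=b_1$ and $c=B_{10}$.
\end{proof}

\subsection{Application to the joint moments}

\begin{proof}[Proof of Theorem \ref{Higher}]
Take $K>m$ so large that $\Re\sigma>0$ and $\Re\mu\ge0$, where
\[
\sigma=\tau+\gamma K,\qquad \mu=K(2\Re\tau+1)+\gamma K(K-1)-\sum_kka_k .
\]
Write $N=n+K$.

\emph{Step 1: removing the closest eigenangles.} Since $|1-e^{\ii\theta}|^{2s}w_\delta(\theta)=w_\tau(\theta)$,
\begin{equation}\label{tilt}
F_{N,\beta,\delta}(\mathbf a)=\frac1{Z_NM_N(\delta)}\int\prod_{k=1}^m\Big|\frac{\Psi_\bth^{(k)}(0)}{\Psi_\bth(0)}\Big|^{a_k}|\Delta(e^{\ii\bth})|^\beta\prod_{j=1}^Nw_\tau(\theta_j)\,d\bth .
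\end{equation}
Call the $K$ eigenangles of smallest modulus $\phi_1,\dots,\phi_K$. From now on $\bth$ denotes the other $n$, and $\xi_n,\ell_n,r_n,S_n,Q_n$ refer to them. The interaction between the two groups is
\[
\prod_{i=1}^K|\Psi_\bth(\phi_i)|^\beta=|\Psi_\bth(0)|^{\beta K}\prod_{i=1}^K|\xi_n(n\phi_i)|^\beta,
\]
and the factor $|\Psi_\bth(0)|^{\beta K}$ turns each $w_\tau(\theta_j)$ into $w_\sigma(\theta_j)$. Hence
\[
F_{N,\beta,\delta}(\mathbf a)=\binom NK\frac{Z_nM_n(\sigma)}{Z_NM_N(\delta)}\,\mathbf E_{n,\sigma}\int_{|\phi_i|<\ell_n/n}\prod_{k=1}^m|P^{(k)}(0)|^{a_k}|\Delta(e^{\ii\boldsymbol\phi})|^\beta\prod_{i=1}^Kw_\tau(\phi_i)|\xi_n(n\phi_i)|^\beta d\boldsymbol\phi,
\]
where
\[
P(u)=\xi_n(nu)\cos^K(u/2)\prod_{i=1}^K\Big(1-\frac{\tan(u/2)}{\tan(\phi_i/2)}\Big).
\]
For real $\mathbf a$ all integrands are non-negative. For complex $\mathbf a$ the manipulations are justified by the bound in Step 3.

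\emph{Step 2: rescaling.} Let $r=r_n$ and $L=2nr$. Because $\tan x\le x(1+\tan x)$ on $(0,\pi/2)$, we have $L\le\ell_n(1+r)$. Substitute $\tan(\phi_i/2)=rt_i$, with $t_i\in(-1,1)$. Then
\[
P(2rz)=\frac1{c_0(\bt)}\sum_lc_l(\bt)\,\xi_n(Lz)\cos^K(rz)\Big(\frac{\tan(rz)}r\Big)^l .
\]
Let $B_{kl}$ be the coefficient of $z^k$ in $\xi_n(Lz)\cos^K(rz)(\tan(rz)/r)^l$. The matrix $B$ is real and lower triangular with unit diagonal, and
\[
P^{(k)}(0)=k!\Big(\frac nL\Big)^k\frac{f_k(\bt)}{f_0(\bt)} .
\]
By Cauchy's estimate, the coefficient of $z^j$ in $\xi_n(Lz)$ is at most $(1+r)^jS_n$ in modulus. Thus $\|B\|\le CQ_n^m$. Furthermore,
\[
d\phi_i=\frac{2r\,dt_i}{\langle rt_i\rangle^2},\qquad|1-e^{\ii\phi_i}|=\frac{2r|t_i|}{\langle rt_i\rangle},\qquad|e^{\ii\phi_i}-e^{\ii\phi_j}|=\frac{2r|t_i-t_j|}{\langle rt_i\rangle\langle rt_j\rangle}.
\]
Collecting the powers of $2r=L/n$, we arrive at
\begin{equation}\label{exact}
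F_{N,\beta,\delta}(\mathbf a)=\binom NK\frac{Z_nM_n(\sigma)}{Z_NM_N(\delta)}\,n^{-\mu}\ \E\int_{(-1,1)^K}H_n(\bt)\,|\Delta(\bt)|^\beta d\bt,
\end{equation}
where
\[
H_n(\bt)=L^\mu\,|f_0|^{a_0+2\Re\delta}\prod_{k=1}^m|k!f_k|^{a_k}\prod_{i=1}^K\langle rt_i\rangle^{\beta-2-2\Re\sigma}e^{(\phi_i-\pi\sgn t_i)\Im\tau}|\xi_n(n\phi_i)|^\beta .
\]
By \eqref{Mlimit} and Stirling's formula, the prefactor in \eqref{exact} is asymptotic to the constant in the first line of \eqref{general}, multiplied by $N$ to the power
\[
K-\gamma K+\frac{|\sigma|^2-|\delta|^2}\gamma-\mu=\frac{|\tau|^2-|\delta|^2}\gamma+\sum_kka_k=\frac2\beta(s^2+2s\Re\delta)+\sum_kka_k .
\]

\emph{Step 3: uniform integrability.} Since $|n\phi_i|\le\ell_n$ and $\Re\mu\ge0$, we have $|H_n|\le CQ_n^q\prod_{k=0}^m|f_k|^{b_k}$. For small $\varepsilon>0$ the vector $(1+\varepsilon)\mathbf b$ is still admissible. Lemma \ref{finite} then gives, with new constants,
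\[
\int_{(-1,1)^K}|H_n|^{1+\varepsilon}|\Delta|^\beta d\bt\le CQ_n^q .
\]
By Proposition \ref{Qprop}, the functions $H_n$ with $n$ large are bounded in $L^{1+\varepsilon}$ of the finite measure $\mathbb P\otimes|\Delta(\bt)|^\beta d\bt$. In particular $F_{N,\beta,\delta}(\mathbf a)$ converges absolutely for large $N$.

\emph{Step 4: the limit.} By Lemma \ref{xilemma}, every subsequence has a further subsequence along which $\xi_n\to\xi=\xi^{(\sigma)}$ locally uniformly, almost surely. Along it, $\ell_n\to\ell>0$ by Hurwitz's theorem, and $\ell<\infty$ almost surely by Lemma \ref{gap}. Hence $r\to0$, $L\to\ell$ and $n\phi_i\to\ell t_i$. Also $B_{kl}$ tends to the coefficient of $z^{k-l}$ in $\xi(\ell z)$. The limit of $f_k$ is a non-zero polynomial in $\bt$, so it is non-zero almost everywhere. It follows that $H_n$ converges in measure to
\[
H(\bt)=\ell^\mu\prod_{k=1}^m\big|\ell^k\zeta_{\ell\bt}^{(k)}(0)\big|^{a_k}\prod_{i=1}^K|t_i|^{2\Re\tau}e^{-\pi\Im\tau\sgn t_i}|\xi(\ell t_i)|^\beta .
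\]
By Step 3 the convergence holds in $L^1$. Substituting $\by=\ell\bt$ proves \eqref{general}. For real $\mathbf a$ we have $H>0$ almost everywhere, so the limit is strictly positive.

\emph{Step 5: proof of \eqref{simple}.} If $\Re\tau>-\frac12$, then \eqref{tilt} reads
\[
N^{-\sum_kka_k}F_{N,\beta,\delta}(\mathbf a)=\frac{M_N(\tau)}{M_N(\delta)}\,\mathbf E_{N,\tau}\Big[\prod_{k=1}^m|\xi_N^{(k)}(0)|^{a_k}\Big].
\]
So, by what has been proved, $\mathbf E_{N,\tau}\prod_{k\ge1}|\xi_N^{(k)}(0)|^{b_k'}$ is bounded for large $N$ whenever $\mathbf b'$ is admissible and $\sum_{k\ge0}b_k'=2\Re\tau$. We use this twice, with $\varepsilon$ small and $b_0'$ determined by the sum.

Taking $b'_k=(1+\varepsilon)b_k$ for $k\ge1$ shows that $\prod_{k\ge1}|\xi_N^{(k)}(0)|^{a_k}$ is uniformly integrable. Next take $b_k'=-\varepsilon$ for one $k\ge1$ and $b'_l=0$ for the other $l\ge1$. This satisfies (A) or (B), and Fatou's lemma shows that $(\xi^{(\tau)})^{(k)}(0)\ne0$ almost surely. Now \eqref{simple} follows from the convergence in law of $\xi_N$ and \eqref{Mlimit}.

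\emph{Step 6: the converse.} Consider the $(N+1)$-dimensional space of real homogeneous polynomials of degree $N$ in $\cos(u/2)$ and $\sin(u/2)$. The non-zero multiples of the functions $\Psi_\bth$ with distinct eigenangles form an open cone in it, and the eigenangles are local coordinates on the projectivisation of this cone. For $N\ge m$, the linear forms $\Psi\mapsto\Psi^{(k)}(0)$, $0\le k\le m$, are independent. The kernel of each of them meets the cone, because $\Psi_\bth^{(k)}$ has a real zero and the configuration can be rotated. We can thus find a point of the cone where the $k$-th form vanishes and the others do not. Near it, the modulus of the integrand, density included, is comparable to $|\Psi_\bth^{(k)}(0)|^{b_k}$. This is not integrable if $b_k\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $m=1$ and $\mathbf a=(2s-2h,2h)$. Then (C) is precisely \eqref{range}, so the statements about the limit follow from Theorem \ref{Higher}. It remains to determine when the moments exist.

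Let $b=2\Re h$ and $p=2\Re\tau$, so that \eqref{range} says $-1<b<p_k$ for all $k$. By \eqref{HP}, \eqref{xiprod} and \eqref{tilt}, absolute convergence is equivalent to the finiteness of
\[
\int_{\R^N}|x_1+\dots+x_N|^b\,|\Delta(\bx)|^\beta\prod_{j=1}^N\langle x_j\rangle^{-p-2-\beta(N-1)}d\bx .
\]
When $|x_1|\ge\dots\ge|x_N|$ we have $|\Delta(\bx)|\le C\prod_j\langle x_j\rangle^{N-j}$. So under \eqref{range} the integral is finite, by Lemma \ref{trace}.

If $b\le-1$, it diverges along the hyperplane $\sum_jx_j=0$. Finally, suppose that $b\ge p_k$ for some $k$, and let $N\ge k$. Restrict to $x_i\in[2iR,(2i+1)R]$ for $i\le k$, and confine the other variables to fixed disjoint compact intervals. For large $R$, this region contributes at least a positive constant times
\[
R^{\,b+k+\gamma k(k-1)+\beta k(N-k)-k(p+2+\beta(N-1))}=R^{\,b-p_k}\ge1 .
\]
The regions with $R=4^j$ are disjoint, so the integral is infinite.
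\end{proof}

\section{Proof of the explicit formulae in Theorem \ref{Law}}\label{SecExplicit}

Let $\Re\tau>-\frac12$ and $\nu=2\Re\tau$. Write $\E_N^{(\tau)}$ and $\widehat\E_N^{(\nu)}$ for expectation under the Hua-Pickrell and inverse Laguerre measures. Identities of the following kind are due to Winn \cite{Winn} for $\beta=2$ and to Forrester \cite{Forrester} for general $\beta$. We give a short proof that covers all the parameters we need.

\begin{prop}\label{duality}
For $t\ge0$,
\[
\E_N^{(\tau)}\Big[e^{\ii t(x_1+\dots+x_N)}\Big]=e^{-Nt}\,\widehat\E_N^{(\nu)}\Big[\prod_{j=1}^N(1+tx_j)^\tau\Big].
\]
\end{prop}

\begin{proof}
Let $E(\mathbf z,\by)$ be the Dunkl kernel of type $A_{N-1}$ on $\mathbb C^N\times\mathbb C^N$ with multiplicity $\gamma$. Let $\omega(d\by)=|\Delta(\by)|^\beta d\by$ and $\mathbf 1=(1,\dots,1)$. We use three known facts.
\begin{enumerate}
\item The transform $\hat f(\bx)=\int E(-\ii\bx,\by)f(\by)\,\omega(d\by)$, defined for $f\in L^1(\omega)\cap L^2(\omega)$, is a constant multiple of an isometry of $L^2(\omega)$ \cite{deJeu}.
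\item The kernel is symmetric, and $E(\mathbf z,\by+t\mathbf 1)=e^{t\sum_jz_j}E(\mathbf z,\by)$ \cite{Rosler}.
\item For $\Re\tau>-1$ and $\Re z_j>0$ we have, with a constant $c\ne0$ independent of $\mathbf z$ \cite{Rosler},
\[
\int_{\R_+^N}E(-\mathbf z,\by)\prod_jy_j^\tau\,\omega(d\by)=c\prod_jz_j^{-\tau-\gamma(N-1)-1}.
\]
\end{enumerate}
Take $f(\by)=\prod_jy_j^\tau e^{-y_j}$ on $\R_+^N$ and $f=0$ elsewhere. It lies in $L^1(\omega)\cap L^2(\omega)$. By facts 2 and 3,
\[
\hat f(\bx)=c\prod_j(1+\ii x_j)^{-\tau-\gamma(N-1)-1},
\]
so $|\hat f|^2\omega$ is proportional to \eqref{HP}. The measure $\omega$ is invariant under translation by $t\mathbf 1$. Hence $f(\cdot+t\mathbf 1)$ has transform $e^{\ii t\sum_jx_j}\hat f(\bx)$, and fact 1 gives
\[
\E_N^{(\tau)}\big[e^{\ii t\sum_jx_j}\big]=\frac{\int f(\by+t\mathbf 1)\overline{f(\by)}\,\omega(d\by)}{\int|f|^2d\omega}
=e^{-Nt}\,\frac{\int_{\R_+^N}\prod_j(1+t/y_j)^\tau y_j^\nu e^{-2y_j}\,\omega(d\by)}{\int_{\R_+^N}\prod_jy_j^\nu e^{-2y_j}\,\omega(d\by)} .
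\]
Now substitute $x_j=1/y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Law}]
On the inverse Laguerre array with parameter $\nu$, put $\Pi_N(t)=\prod_j(1+tx_j^{(N)}/N)$. By \cite[Theorem 3.6]{AN21}, almost surely each $x_j^{(N)}/N$ converges to a finite limit $\alpha_j$, and $N^{-1}\sum_jx_j^{(N)}$ converges to a finite limit $\mathsf Y$. The entries are positive and ordered, so $x_j^{(N)}/N$ is at most a random constant times $1/j$. Dominated convergence therefore gives, almost surely,
\[
\Pi_N(t)\longrightarrow\mathsf E_\nu(t):=e^{t\mathsf Y}\prod_{j\ge1}(1+t\alpha_j)e^{-t\alpha_j}.
\]

If $\Re\tau\le0$, then $|\Pi_N(t)^\tau|\le1$. If $\Re\tau>0$, take $q=1+\Re\tau<\nu+1$. The Laguerre form of the Selberg integral gives
\[
\big\|x_1^{(k)}\cdots x_k^{(k)}\big\|_{L^q}^q=2^{kq}\prod_{j=0}^{k-1}\frac{\Gamma(\nu+1-q+\gamma j)}{\Gamma(\nu+1+\gamma j)}\le\Big(\frac{C^k}{k!}\Big)^q .
\]
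By Lemma \ref{martingale} and Minkowski's inequality,
\[
\|\Pi_N(t)\|_{L^q}\le\sum_{k=0}^N\Big(\frac tN\Big)^k\binom Nk\frac{C^k}{k!}\le\sum_{k\ge0}\frac{(Ct)^k}{k!^2}\le e^{2\sqrt{Ct}} .
\]
In both cases $\Pi_N(t)^\tau$ is uniformly integrable and $\E|\Pi_N(t)^\tau|\le e^{C\sqrt t}$. On the Hua-Pickrell side, $N^{-1}\sum_jx_j=2\xi_N'(0)$ converges in law to $\mathsf X_\beta(\tau)$. Applying Proposition \ref{duality} at $t/N$ and letting $N\to\infty$ proves \eqref{charfn}. The bound extends to negative $t$, with $|t|$ in place of $t$, by complex conjugation. Fourier inversion then gives a density which is holomorphic in $|\Im x|<1$.

Now let $1\le p<\nu+1$ be an integer, the case $p=0$ being trivial. For $0\le t\le1$, the first $p$ derivatives of $\prod_j(1+tx_j/N)^\tau$ are bounded by $C_N\prod_j(1+x_j)^{\max(p,\Re\tau)}$. This is integrable under $\widehat\E_N^{(\nu)}$, so we may differentiate $p$ times under the expectation.

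Let $C_\kappa$ be the Jack polynomials with parameter $1/\gamma$, normalised by $\sum_{|\kappa|=k}C_\kappa=e_1^k$. We use the binomial theorem, the principal specialisation and Kadell's integral; see \cite[Chapters 12 and 13]{ForresterBook}. They state that
\begin{gather*}
\prod_j(1+tx_j)^\tau=\sum_\kappa t^{|\kappa|}\frac{C_\kappa(\bx)}{|\kappa|!}\prod_{\Box\in\kappa}(\tau+\gamma\mathsf l'-\mathsf a'),\qquad
\frac{C_\kappa(\mathbf 1)}{|\kappa|!}=\prod_{\Box\in\kappa}\frac{\gamma N+\mathsf a'-\gamma\mathsf l'}{(\mathsf a+\gamma\mathsf l+\gamma)(\mathsf a+\gamma\mathsf l+1)},\\
\widehat\E_N^{(\nu)}\big[C_\kappa(\bx)\big]=C_\kappa(\mathbf 1)\prod_{\Box\in\kappa}\frac2{\nu+\gamma\mathsf l'-\mathsf a'}\qquad\text{for }\kappa_1<\nu+1 .
\end{gather*}
The first is an identity of power series in $t$. The last is the Laguerre case of Kadell's integral, applied to the complement of $\kappa$ in a rectangle with $N$ rows. Hence, for $k\le p$, the $k$-th Taylor coefficient of $\E[\Pi_N(t)^\tau]$ at $t=0$ is
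\[
g_{k,N}=\sum_{|\kappa|=k}\prod_{\Box\in\kappa}\frac{\tau+\gamma\mathsf l'-\mathsf a'}{\nu+\gamma\mathsf l'-\mathsf a'}\cdot\frac{\beta+2(\mathsf a'-\gamma\mathsf l')/N}{(\mathsf a+\gamma\mathsf l+\gamma)(\mathsf a+\gamma\mathsf l+1)} .
\]
Proposition \ref{duality} and the Leibniz rule give
\[
\E_N^{(\tau)}\Big[\Big(\frac{x_1+\dots+x_N}N\Big)^p\Big]=\ii^p\sum_{k=0}^p(-p)_k\,g_{k,N}.
\]
The first row of the Hua-Pickrell array is in $L^p$, because $p<\nu+1$. By Lemma \ref{martingale} with $k=1$, the left-hand side therefore tends to $\E[\mathsf X_\beta(\tau)^p]$. Letting $N\to\infty$ on the right and transposing $\kappa$ yields \eqref{moments}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} {\sc T.~Assiotis, B.~Bedert, M.~A. Gunes, and A.~Soor}, {\em On a distinguished family of random variables and Painlev\'e equations}, Probab. Math. Phys., 2 (2021), pp.~613--642.

\bibitem{AGKW} {\sc T.~Assiotis, M.~A. Gunes, J.~P. Keating, and F.~Wei}, {\em Exchangeable arrays and integrable systems for characteristic polynomials of random matrices}, arXiv:2407.19233.

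\bibitem{AGS} {\sc T.~Assiotis, M.~A. Gunes, and A.~Soor}, {\em Convergence and an explicit formula for the joint moments of the Circular Jacobi $\beta$-Ensemble characteristic polynomial}, Math. Phys. Anal. Geom., 25 (2022), 15.

\bibitem{AKW} {\sc T.~Assiotis, J.~P. Keating, and J.~Warren}, {\em On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. (2022), arXiv:2005.13961.

\bibitem{AN21} {\sc T.~Assiotis and J.~Najnudel}, {\em The boundary of the orbital beta process}, Mosc. Math. J., 21 (2021), pp.~659--694.

\bibitem{AN26} {\sc T.~Assiotis and J.~Najnudel}, {\em Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta}, arXiv:2602.08739.

\bibitem{BW} {\sc T.~Bothner and F.~Wei}, {\em Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations}, arXiv:2608.24423.

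\bibitem{BNR} {\sc P.~Bourgade, A.~Nikeghbali, and A.~Rouault}, {\em Circular Jacobi ensembles and deformed Verblunsky coefficients}, Int. Math. Res. Not. (2009), pp.~4357--4394.

\bibitem{deJeu} {\sc M.~F.~E. de Jeu}, {\em The Dunkl transform}, Invent. Math., 113 (1993), pp.~147--162.

\bibitem{ForresterBook} {\sc P.~J. Forrester}, {\em Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem{Forrester} {\sc P.~J. Forrester}, {\em Joint moments of a characteristic polynomial and its derivative for the circular $\beta$-ensemble}, arXiv:2012.08618.

\bibitem{Hughes} {\sc C.~Hughes}, {\em On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, PhD thesis, University of Bristol, 2001.

\bibitem{KN} {\sc R.~Killip and I.~Nenciu}, {\em Matrix models for circular ensembles}, Int. Math. Res. Not. (2004), pp.~2665--2701.

\bibitem{KS} {\sc R.~Killip and M.~Stoiciu}, {\em Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J., 146 (2009), pp.~361--399.

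\bibitem{LV} {\sc Y.~Li and B.~Valk\'o}, {\em Operator level limit of the circular Jacobi $\beta$-ensemble}, Random Matrices Theory Appl., 11 (2022), arXiv:2108.11039.

\bibitem{Neretin} {\sc Y.~A. Neretin}, {\em Rayleigh triangles and non-matrix interpolation of matrix beta integrals}, Sb. Math., 194 (2003), no.~4.

\bibitem{Rosler} {\sc M.~R\"osler}, {\em Riesz distributions and Laplace transform in the Dunkl setting of type A}, J. Funct. Anal., 278 (2020), arXiv:1905.09493.

\bibitem{Winn} {\sc B.~Winn}, {\em Derivative moments for characteristic polynomials from the CUE}, Comm. Math. Phys., 315 (2012), pp.~531--562.

\end{thebibliography}

\end{document}
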